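# The window of infinite avalanches in the zero-temperature random-field Ising model on multi-layered Bethe lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the zero-temperature random-field Ising model with weak Gaussian disorder $\Delta$ has an infinite avalanche on $L$ coupled Bethe lattices of coordination number three. The layers are joined along any connected vertex-transitive graph of degree $k$. The magnetisation is proved to jump at all small $\Delta$ if and only if the inter-layer and in-layer interactions satisfy $0<J'\le J/\sqrt k$. Both edges of this window are located asymptotically. For two layers they are $0.861(\Delta^2/J)e^{-2J^2/\Delta^2}$ and $J+0.545\Delta-0.732\Delta^2/J$. For large $J'$ there is no jump at any disorder, contrary to an earlier suggestion. Just above $J/\sqrt k$ the jump is re-entrant in the disorder.

## I. Introduction

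A slowly driven zero-temperature random-field Ising model (zt-RFIM) reverses its magnetisation through avalanches, and weak disorder may allow an infinite one [1]. On a Bethe lattice this happens for coordination number $q\ge4$ but not for $q=3$ [2], a difference that has been related to bootstrap percolation [3] and to the blocking of avalanches by previously flipped spins [4]. The case $q=3$ is marginal. A jump appears if spins may flip in pairs [5], or if any positive fraction of the sites is four-coordinated [6]. The latter result led to a general criterion for Bethe lattices, based on the presence of such sites in a spanning cluster [7].

Handford, Pérez-Reche and Taraskin [8] coupled two $q=3$ lattices by bonds of strength $J'$. Extending a method for quasi-one-dimensional lattices [9], they derived exact self-consistent equations and solved them numerically. They found a jump whose critical disorder is non-monotonic in $J'$, and suggested that a jump exists for every $J'>0$. They also noted that their numerics were imprecise for $J'\to0$ and for $J'\gtrsim1.1J$.

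We settle this question analytically, for any number of layers. The suggestion is correct for weak coupling and false for strong coupling. At weak disorder the jump occupies a window of $J'$ whose upper edge tends to $J/\sqrt k$, where $k$ is the number of inter-layer bonds per spin.

Technically, we perturb the recursion about limits in which it has a whole arc of fixed points. The existence of a jump is then decided by a competition between small probabilities.

Sections II and III give the model and its solution. The theorems are in Sec. IV, their mechanism in Sec. V and their consequences in Sec. VI. Section VII concludes, and the appendices contain the detailed proofs.

## II. Model

Let $G$ be a finite, simple, connected, vertex-transitive graph with $L\ge2$ vertices and degree $k$. Its vertices label the layers, and $\partial\ell$ is the set of neighbours of layer $\ell$. Each node of the $q=3$ Bethe lattice carries a copy of $G$, called a *column*. The bilayer has $L=2$, $k=1$, and a periodic stack of three or more layers has $k=2$. The Hamiltonian is

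$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}s_is_j-\sum_i(H+h_i)s_i ,\tag{1}$$

with $J_{ij}=J>0$ within a layer and $J_{ij}=J'>0$ within a column. The $h_i\sim N(0,\Delta^2)$ are independent. All spins start down, $H$ increases from $-\infty$, and a spin flips when its local field is positive. The final state at given $H$ does not depend on the order of the flips [1]. A *jump* is a discontinuity of the mean magnetisation $m(H)$.

Put $\kappa=J'/J$ and $\sigma=\Delta/2J$. A spin with $n$ up neighbours in its layer and $j$ in its column flips if

$$\theta_i<n+j\kappa,\qquad \theta_i=\frac{3J+kJ'-H-h_i}{2J}\sim N(\mu,\sigma^2).\tag{2}$$

The mean $\mu$ decreases with $H$. We write $F(s)=\Pr(\theta<s)$, $f=1-F$, $F_n=F(n)$ and $f_n=f(n)$. The standard normal distribution function is $\Phi$.

## III. Magnetisation of multi-layered Bethe lattice

Consider a branch whose parent column is held with up spins on the set $Y\subseteq G$. Let $M(Y)$ be the final up set of the top column of the branch. Only the down spins of the parent can respond, so it suffices to record the *response* $K(Y)=Y\cup M(Y)$.

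Let $K_1,K_2$ be the responses of the two children, and let $N_\ell(X)$ count those with $\ell\in K_i(X)$. Then $M(Y)$ is the smallest set $X$ such that

$$\theta_\ell\ge \mathbf 1_Y(\ell)+N_\ell(X)+\kappa|\partial\ell\cap X|\quad\text{for all }\ell\notin X.\tag{3}$$

It exists because such sets include $G$ and are closed under intersection.

Let $\mathcal M$ be the finite set of responses generated by this rule from $\mathrm{id}(Y)=Y$, with thresholds avoiding the levels $n+j\kappa$. It depends only on the ordering of these levels. Averaging over thresholds gives a symmetric bilinear map $\Psi$ on measures on $\mathcal M$. The law $P(H)$ of $K$ solves

$$P=\Psi(P,P)\equiv\Psi(P),\tag{4}$$

and is the limit of the iteration started at $\delta_{\rm id}$. This is the multi-layer version, anticipated in [8], of the equations given there. Rule (3) with three children and $Y=\emptyset$ gives $m$.

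By monotonicity, $P(H)$ is the smallest probability solution in the stochastic order, and it increases with $H$. It is left-continuous, since every flip has finitely many causes. It is also *symmetric*, meaning invariant under automorphisms of $G$. We call $P(H)$ and the right limit $P(H+)$ *physical*. Both solve (4).

Let $U=K(\emptyset)$. A response is *empty*, *full* or *partial* according as $U=\emptyset$, $U=G$ or neither. These have probabilities $z$, $c$ and $b$. We also put

$$a_S=\Pr(U=S),\qquad u=\Pr(\ell\in U),\qquad d=1-u .$$

Harris' inequality [10] says that increasing events of independent variables are positively correlated. It gives $z\ge d^L$ and $c\ge u^L$ for physical solutions.

**Lemma 1.** *There is a jump at $H$ if and only if $P(H)\ne P(H+)$. In that case $P(H)$ is singular, meaning that the Jacobian $\Psi'$ has eigenvalue $1$ on symmetric vectors of zero sum.*

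*Proof.* If $P$ is continuous, so is $m$. Otherwise, for some $Y$ and $\ell$, the set $K(Y)$ of one child of the root acquires $\ell$ at $H+$ with positive probability. Let the other two children have response $\rm id$. Let the root thresholds be negative on $Y$ and large outside $Y\cup\{\ell\}$, with $0<\theta_\ell-\kappa|\partial\ell\cap Y|<1$. This has positive probability, and spin $\ell$ of the root then flips exactly at $H+$. So $m$ jumps.

Large thresholds always produce $\rm id$, so by induction $P(H)$ gives positive mass to all of $\mathcal M$. If $P(H)$ is not singular, the implicit function theorem therefore continues it to probability solutions at nearby $H'>H$. These bound $P(H')$ from above, so $P(H+)=P(H)$. ∎

## IV. Phase Diagram

Define $x_L>0$ by $\Phi(x_L)=2^{-1/L}$, and let

$$g_*=\min_{0<u<1}\frac{u^{-2}+(1-u)^{-2}}{3(1-u^2)}\approx3.445,\tag{5}$$

$$J_-(\Delta)=\frac{g_*}{4k}\frac{\Delta^2}{J}\,e^{-2J^2/\Delta^2},\tag{6}$$

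$$J_+(\Delta)=\frac J{\sqrt k}+\frac{1+\sqrt k}{2\sqrt k}\,x_L\Delta+\frac{k-1}{4\sqrt k}\frac{\Delta^2}J\ln\frac\Delta J .\tag{7}$$

**Theorem 1.** *There is a constant $A$, depending only on $G$, such that for each $\gamma>0$ and all sufficiently small $\Delta/J$:*

*(a) there is a jump if $(1+\gamma)J_-\le J'\le J_+-A\Delta^2/J$;*

*(b) there is no jump if $J'\le(1-\gamma)J_-$ or $J'\ge J_++A\Delta^2/J$.*

*For the bilayer, $J_+\pm A\Delta^2/J$ can be replaced by*

$$J+x_2\Delta-\left(\tfrac14\ln\rho_*\mp\gamma\right)\Delta^2/J,\tag{8}$$

*where $x_2\approx0.545$ and $\rho_*\approx18.7$ is defined in Eq. (D7).*

**Theorem 2.** *There is no jump if $\Delta\ge6L(k+1)J$. For each $\Delta_0>0$ there are $0<J_1<J_2<\infty$ such that there is no jump if $\Delta\ge\Delta_0$ and $J'\notin(J_1,J_2)$.*

Theorem 2 is proved in App. E. Theorem 1 rests on three propositions, proved in Apps. B–D. Each concerns a sequence of parameters with $\sigma\to0$, and its conclusion holds for all late terms.

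**Proposition 1.** *Let $\kappa/\sigma\to0$ and $k\kappa\sigma^{-2}e^{1/(2\sigma^2)}\to g\in[0,\infty]$. There is a jump if $g>g_*$ and none if $g<g_*$.*

**Proposition 2.** *If $\kappa/\sigma$ has a finite positive limit, there is a jump.*

**Proposition 3.** *Let $\kappa/\sigma\to\infty$, and let $\eta_*/\varepsilon_*\to\rho\in[0,\infty]$, where*

$$\eta_*=\Phi(x_L-\kappa/\sigma)^k,\qquad \varepsilon_*=\Phi(-x_L-1/\sigma).$$

*There is a jump if $\rho=\infty$ and none if $\rho=0$. For the bilayer there is a jump if $\rho>\rho_*$ and none if $\rho<\rho_*$.*

*Proof of Theorem 1.* Write

$$\kappa=k^{-1/2}\left[1+(1+\sqrt k)x_L\sigma+(k-1)\sigma^2\ln\sigma+s\sigma^2\right].$$

For fixed $s$, the Gaussian tail formula gives $\rho=k^{k/2}(2\pi)^{(1-k)/2}e^{-s}$. Since $\eta_*$ decreases with $\kappa$, we have $\rho=\infty$ if $s\to-\infty$ and $\rho=0$ if $s\to+\infty$.

If no $A$ worked in the range $\kappa\ge\sigma$, there would be counterexamples with $\sigma\to0$ and $|s|\to\infty$. A subsequence would contradict Proposition 2 or 3. Counterexamples with $\kappa\le\sigma$ likewise contradict Proposition 1 or 2, since $g=g_*\lim J'/J_-$. For the bilayer $\rho=e^{-s}$, which gives (8). ∎

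## V. Mechanism of Infinite Avalanche

Both edges of the window can be read from the relation between field and density along the arc of fixed points. A jump must occur wherever this relation runs backwards.

At the lower edge the layers reverse almost independently, near $F_1=1/2$. Appendix B gives

$$2F_1-1\simeq\Phi(-1/\sigma)\left(\frac ud-\frac du\right)-\frac{k\kappa}{\sigma\sqrt{2\pi}}\,u(3-u^2).\tag{9}$$

The first term comes from rare spins that nucleate or stop avalanches, and it increases with $u$. The second is the help received from other layers, and it decreases. Their balance gives $J_-$.

At the upper edge an avalanche flips whole columns, near $f_1^L=1/2$. Such columns behave like the spins of a single $q=3$ lattice, which has no jump. As argued in [8], a jump needs partly flipped columns. For an advancing front to leave one behind, the flip must fail across a cut of $G$. The cheapest cut has $k$ edges and probability of order $e^{-kJ'^2/(2J^2\sigma^2)}$, up to subleading factors. This competes with nucleation, of order $e^{-1/(2\sigma^2)}$. The exponents agree at $J'=J/\sqrt k$.

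## VI. The effect of inter-layer interaction strength

Theorems 1 and 2 have the following consequences.

1. **Threshold.** For fixed $J'$, there is a jump at all small $\Delta$ if $0<J'\le J/\sqrt k$, and at no small $\Delta$ otherwise. With uniform bonds, $J'=J$, the four-coordinated bilayer thus has a jump at weak disorder, while every lattice with $k\ge2$ has none. The coordination criterion of [7] does not extend to these lattices with loops.

2. **Strong coupling.** For sufficiently large $J'/J$ there is no jump at any disorder.

3. **Weak coupling.** As $J'\to0$, the supremum $\Delta_c$ of the disorders with a jump satisfies
$$2J^2/\Delta_c^2=\ln(J/J')-\ln\ln(J/J')+O(1).$$

4. **Re-entrance.** Since $x_L>0$, for $J'$ slightly above $J/\sqrt k$ the magnetisation is continuous at small disorder, jumps at some intermediate disorder, and is continuous again at large disorder.

As an illustration only, we may use (8) with $\gamma=0$ outside its proven range. It then has a maximum $J'\approx1.10J$, close to where the numerics of [8] lost precision. It returns to $J'=J$ at $\Delta\approx0.74J$, compared with $\Delta_c=0.8171J$ found there.

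## VII. Conclusions

We have located the infinite avalanche at weak disorder on all vertex-transitive multi-layers of the $q=3$ Bethe lattice. We have proved that (i) arbitrarily weak coupling produces a jump; (ii) the jump survives as $\Delta\to0$ exactly for $J'\le J/\sqrt k$; (iii) strong coupling removes it at every disorder; and (iv) the phase diagram is re-entrant. The creation of a jump by *weakening* the inter-layer bonds, observed numerically in [8], follows from Theorem 1.

The proofs do not give the shape of the boundary at intermediate disorder, or the largest $J'$ that allows a jump.

## Appendix A: Limits and reduction to one equation

We argue by contradiction along sequences and pass freely to subsequences. We may thus assume that $\mathcal M$ is fixed, that $\Psi\to\Psi_0$, and that physical solutions converge to fixed points of $\Psi_0$. A limit of singular fixed points is singular.

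We use the standard Lyapunov–Schmidt reduction. Suppose that $\Psi_0$ has an arc of fixed points, parametrised by a linear coordinate $\xi\in[0,1]$. Suppose also that the equations for the other coordinates have an invertible Jacobian in those coordinates along the arc. For $\Psi$ near $\Psi_0$, these equations have a unique solution near the arc, smooth in $\xi$ and in the coefficients of $\Psi$.

Let $R(\xi)$ be the change in $\xi$ when $\Psi$ is applied to this solution. The fixed points near the arc are the zeros of $R$, and singular ones are multiple zeros. By smoothness, the expansions of $R$ below hold uniformly on $[0,1]$ together with three derivatives.

## Appendix B: Weak coupling

### 1. Uncoupled layers

For one layer, $u$ solves $u=\hat F(u)=F_0d^2+2F_1ud+F_2u^2$ [2], that is,

$$(2F_1-1)ud=f_2u^2-F_0d^2 .\tag{B1}$$

For $\sigma>0$ the quadratic $\hat F(u)-u$ is positive at $0$ and negative at $1$. It therefore has one root in $[0,1]$, where $\lambda=\hat F'(u)<1$. Now let $\sigma\to0$. If $\lim F_1<1/2$, then (B1) gives $u\to0$ and $\lambda\to2\lim F_1<1$. If $\lim F_1>1/2$, then $u\to1$ and $\lambda\to2\lim f_1<1$.

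The true response lies between those of uncoupled layers with thresholds $\theta$ and $\theta-k\kappa$. We call this the *sandwich bound*.

Call layer $\ell$ *linked* in $K$ if $\ell\in K(G\setminus\ell)\setminus U$. A response without linked layers is a *product*, $K(Y)=Y\cup U$. Let $P_u$ be the law on products with independent layers of density $u$. As coordinates we use the masses $y$ of the non-products and $d_T=\Pr(T\cap U=\emptyset)$.

Fix $\ell$, and let $X(Y)$ be the up set reached with spin $\ell$ held down. It is independent of $\theta_\ell$. For $\ell\notin Y$,

$$\ell\in K(Y)\iff\theta_\ell<N_\ell(X(Y))+\kappa|\partial\ell\cap X(Y)|.\tag{B2}$$

**Lemma 2.** *If $\Psi_0$ has no inter-layer interaction, a fixed point $P_u$ with $\lambda<1$ is not singular.*

*Proof.* Products map to products, so the Jacobian is block triangular. Let one child have law $P_u$. By (B2), $\ell$ can be linked in the parent only if it is linked in the other child, and then with probability at most $(F_1-F_0)d+(F_2-F_1)u=\lambda/2$. Weighting each response by its number of linked layers, the $y$ block has norm at most $\lambda$.

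On products the new $d_T$ is $\mathbb E\prod_{\ell\in T}f(N_\ell(\emptyset))$. This block is triangular under inclusion, with diagonal entries $2(\lambda/2)^{|T|}<1$. ∎

### 2. Proof of Proposition 1

Here $\Psi_0$ has no inter-layer interaction. If $\lim F_1\neq1/2$, the sandwich bound gives the limit $P_0$ or $P_1$, which is not singular by Lemma 2. Jumps, and limiting densities in $(0,1)$, therefore require $t=2F_1-1\to0$.

*The arc.* In this limit each spin is, with equal probability, *soft* (it needs one up neighbour in its layer) or *hard* (it needs two). Fix the children and $\ell$. Let $Z$ be the set $X(\emptyset)$ obtained when all spins are soft. If the spins in $Z$ are soft and the others, apart from $\ell$, are hard, then $X(G\setminus\ell)=X(\emptyset)=Z$. This assignment has probability $2^{1-L}$.

By (B2), $\ell$ is thus linked in the parent with probability at most $\frac12(1-2^{1-L})$ times the number of children in which it is linked. So every probability fixed point has $y=0$, and the $y$ block of the Jacobian is a contraction. On products,

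$$d_T=2^{-|T|}\sum_{T'\subseteq T}d_{T'}\,d_{T\setminus T'} .$$

For symmetric solutions, induction gives $d_T=d^{|T|}$. The diagonal entries for $|T|\ge2$ are $2^{1-|T|}<1$. Hence physical solutions approach the arc $\{P_u\}$, and App. A applies to symmetric vectors with $\xi=u$. By (B2), with $X=X(\emptyset)$,

$$R(u)=F_0d^2-f_2u^2+t\,ud+\Gamma(u),$$

$$\Gamma=\mathbb E\left[F\big(N_\ell(X)+\kappa|\partial\ell\cap X|\big)-F\big(N_\ell(\emptyset)\big)\right].$$

*First order in the coupling.* Put $\delta=\kappa/(\sigma\sqrt{2\pi})$. For $0\le j<k$, the interval $(n+j\kappa,n+(j+1)\kappa)$ has probability $\delta[1+o(1)]$ if $n=1$ and $o(\delta)$ otherwise. Only thresholds in these intervals create non-products from products. To first order, therefore, $y=\sum_{n\ge0}B^ny_0$, where $y_0$ is the created mass and $B$ is the $y$ block.

Each term is supported on responses with a single linked layer. We claim that in each term, for $\ell\notin V\cup Y$, the mass of the event $\{U=V,\ \ell\in K(Y)\}$ has the form

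$$e\,|(\partial\ell\cap Y)\setminus V|\;u^{|V|}d^{L-2-|V|}.\tag{B3}$$

In words, each neighbour $j\in Y$ of $\ell$ contributes weight $e$, with $j\notin U$ and the remaining $L-2$ layers independent with density $u$.

For $y_0$ we need $N_\ell=1$, which has probability $2ud$. Each neighbour that flips only because of the parent then contributes $\delta$, and it does so with probability $(1-u^2)/2$. This gives (B3) with $e=\delta ud(1-u^2)$.

In applying $B$ there are two choices of child, and the extra up neighbour flips spin $\ell$ with probability $1/2$. Given that $j$ is down in that child, spin $j$ flips only because of the parent with probability $1/2$. The other layers retain density $u$. So $B$ preserves (B3) and halves $e$, and the sum has $e=2\delta ud(1-u^2)$.

The direct contribution to $\Gamma$ is $2ud\cdot ku\cdot\delta$. Linked children contribute $2\cdot\frac12\cdot ke\cdot\frac u2$, because $j\in X$ with probability $u/2$ when $j$ is down in one child. Hence

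$$R(u)=F_0d^2-f_2u^2+t\,ud+k\delta\left[u^2d(3-u^2)+o(1)\right].\tag{B4}$$

Let $\varepsilon_0=\Phi(-1/\sigma)$, so that $k\delta/\varepsilon_0\to g$. Suppose that $t=O(F_0+f_2+\delta)$. If $\delta\le\sigma^2$, then $\mu-1=O(\sigma^3)$ and $F_0\sim f_2\sim\varepsilon_0$. If $\delta>\sigma^2$, then $F_0$, $f_2$ and $\varepsilon_0$ are all $o(\delta)$.

*The case $g<g_*$.* A jump gives a multiple zero of $R$. If $|t|\gg F_0+f_2+\delta$, then $R/|t|\to\pm ud$, which has none. Otherwise, with $\tau=\lim t/\varepsilon_0$,

$$R/\varepsilon_0\to ud\left[\frac du-\frac ud+\tau+g\,u(3-u^2)\right].$$

This equals $1$ at $u=0$ and $-1$ at $u=1$. In between, the bracket has derivative $-u^{-2}-d^{-2}+3g(1-u^2)<0$. So there is no multiple zero and no jump.

*The case $g>g_*$.* Without a jump, $u(H)$ takes every value in $(0,1)$. At the field where it takes a fixed value $u$, (B4) gives

$$\frac t{k\delta}\to\frac1g\left(\frac ud-\frac du\right)-u(3-u^2).$$

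The right side decreases strictly on some interval. This is impossible, since $t$ and $u$ both increase with $H$. ∎

## Appendix C: Intermediate coupling

For $S\ne G$ define

$$\pi_S=\prod_{\ell\notin S}f(1+\kappa|\partial\ell\cap S|).$$

To prove Proposition 2, suppose that there is no jump, and choose $H_0$ with $u=1/2$. The sandwich bound keeps $F_1$ away from $0$ and $1$, so $\mu=1+O(\sigma)$. In the limit, $k\kappa<\theta<2$ almost surely. The events $\theta<1$, $1<\theta<1+\kappa$ and $\theta>1+k\kappa$ have positive probability, and $z,c\ge2^{-L}$.

We first show that $2\pi_S<1$ in this limit for every $S\ne G$. Let $r_S=\Pr(K(S)=S)$. Then $0<z^2f_1^L\le r_S\le1-c<1$. Let $E_S$ be the event that (3) holds with $X=Y=S$. It implies $K(S)=S$. Counting the children with $K_i(S)=S$ gives

$$r_S\ge\Pr(E_S)\ge r_S^2+2r_S(1-r_S)\pi_S .\tag{C1}$$

It suffices to show that one of these inequalities is strict.

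We have $a_{\{\ell\}}>0$: take one full child, one child with $K(\{\ell\})=\{\ell\}$, $\theta_\ell<1$, and all other thresholds above $1+\kappa$. Now consider one empty child and one with $U=\{\ell\}$.

- If $S=\emptyset$, then $E_S$ has conditional probability $f_1>\pi_\emptyset$, so the second inequality is strict.
- If $S\ne\emptyset$, take $\ell\notin S$ adjacent to $S$. Let all thresholds exceed $1$, with $\theta_\ell<1+\kappa$. Then $M(S)=\emptyset$ but $E_S$ fails, so the first inequality is strict.

By monotonicity, the numbers $2\pi_S$ stay uniformly below $1$ for $H\ge H_0$, and $f_2\to0$ uniformly there.

Suppose that one child is full. Then $U=S$ requires either that the other child has its set $U$ contained in $S$, or that a specified threshold exceeds $2$. Hence

$$a_S\le(1-c)^2+f_2+2\pi_S\sum_{S'\subseteq S}a_{S'} .$$

Induction on $|S|$ gives $1-c\le C[(1-c)^2+f_2]$ for a constant $C\ge2$. For late terms this excludes the value $1-c=1/(2C)$. But $1-c$ passes continuously from at least $1/2$ at $H_0$ to $0$ as $H\to\infty$, a contradiction. ∎

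## Appendix D: Strong coupling

Here $\kappa/\sigma\to\infty$, and we put

$$t=1-2f_1^L,\qquad\varepsilon=F_0,\qquad\eta=f(1+\kappa)^k,\qquad\pi=\sum_S\pi_S .$$

Sums over $S$ run over non-empty proper subsets of $G$. At $t=0$, that is at $\mu_*=1+x_L\sigma$, we have $\varepsilon=\varepsilon_*$ and $\eta=\eta_*$.

Mader's theorem states that a connected vertex-transitive graph of degree $k$ is $k$-edge-connected [11]. So at least $k$ edges leave each $S$. Log-concavity of $f$ gives $f(1+j\kappa)/f_1\le[f(1+\kappa)/f_1]^j$, and therefore $\pi_S\le\eta/f_1^k$. Also $\pi_S\le f(1+\kappa)$.

### 1. Location of the transition

The equation $z=\mathbb E\prod_\ell f(N_\ell(\emptyset))$ can be written

$$z(1-z)t=-(1-f_0^L)z^2+2z\sum_Sa_S\left(f_1^{|S|}f_0^{L-|S|}-f_1^L\right)+Q.\tag{D1}$$

The term $Q$ comes from two non-empty children, and $0\le Q\le f_2^L+2bf_2+b^2$. Physical solutions have $z>0$, so they obey

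$$(1-z)t\ge-L\varepsilon z.\tag{D2}$$

Classifying the children as empty, partial or full gives

$$b\le L\varepsilon+\pi\left(2z+2b+f_2/f_1\right)+2b\left(1-f_0f_1^{L-1}\right)+b^2,\tag{D3}$$

$$c\ge2cz\,(1-f_1^L-\pi).\tag{D4}$$

For two full children we used $f(2+s)/f(1+s)\le f_2/f_1$ for $s\ge0$.

**Lemma 3.** *Let $t\to t_0$ along physical solutions. If $t_0<0$ then $z\to1$, and if $t_0>0$ then $c\to1$. In both cases the limit is not singular. If $t_0=0$ then $b\to0$.*

*Proof.* If $t_0<0$, then $\varepsilon\to0$, and (D2) gives $z\to1$. The $n$-th power of the limiting Jacobian is a sum over $2^n$ paths of $n$ columns. The response at the end of the path is perturbed, and all side branches are empty.

Call a column *blocking* if all its thresholds exceed $1$. If the path contains two blocking columns, no spin in or between them can flip first, so the perturbation has no effect at the top. The norm of the $n$-th power is thus at most $2^n(n+1)(1-f_1^L)^{n-1}$. This tends to zero because $f_1^L>1/2$ in the limit.

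Next let $t_0\ge0$ be small. Then $\varepsilon,f_2,\pi\to0$. If $z\to0$, Harris' inequality gives $d\to0$, and so $c\to1$. Otherwise, in the limit, (D1) gives $2b(f_1^{L-1}-f_1^L)\le t_0$, while (D3) gives $b=0$ or $b\ge2f_1^{L-1}-1$. For small $t_0$ this forces $b=0$, and then (D1) gives $z(1-z)t_0=0$.

If $t_0>0$, then (D4) and $c>0$ give $\lim z\le1/(1+t_0)$. Hence $z\to0$ and $c\to1$. Larger $t_0$ follows by monotonicity in $H$. Finally, a column with a full child is non-full with probability at most $f_1^L+\pi$. The limiting Jacobian, acting on the non-full masses, thus has norm at most $2\lim f_1^L<1$. ∎

### 2. The arc

Let $t\to0$. Under $\Psi_0$ we have $0<\theta<\min(2,1+\kappa)$ and $f_1=2^{-1/L}$. Since $G$ is connected, a column with non-empty up set $X$ becomes full as soon as a child has $K_i(X)=G$.

A full child and an empty child give a full parent with probability $1/2$. Otherwise they give the response $K_*$, defined by $K_*(\emptyset)=\emptyset$ and $K_*(Y)=G$ for $Y\ne\emptyset$. The fixed points with $b=0$ therefore have empty part $z\nu$, where

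$$\nu=T(\nu)\equiv z\,\Psi_0(\nu,\nu)+(1-z)\delta_{K_*}.\tag{D5}$$

We show that a power of $T$ is a contraction. The measure $T^n(\nu)$ is the law of the response of a tree of depth $n$. Its leaves have law $\nu$, and each column is replaced by $K_*$ with probability $1-z$.

Fix $Y$ and a path to one leaf. Let $X_i$ be the state of the $i$-th column on the path when the next is held down. The leaf cannot affect $K(Y)$ if a column on the path is replaced, or if some $X_i$ is $\emptyset$ or $G$. Given a proper non-empty $X_i$, the set $X_{i+1}$ is non-empty only if one of at most $L-1$ specified fresh thresholds is below $1$. This has probability at most $\omega=1-f_1^{L-1}<1/2$.

Changing the leaves one at a time gives

$$\|T^n\nu-T^n\nu'\|\le C(2\omega)^n\|\nu-\nu'\|.$$

The same bound holds for the derivative on zero-sum vectors. So (D5) has a unique solution for each $z\in[0,1]$, and these solutions form an arc. By Lemma 3, physical solutions approach it.

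Now let $y$ denote the masses of the partial responses. The map $\Psi_0$ preserves $y=0$, and its $y$ block $B$ has norm at most $2z\omega<1$. The Jacobian at fixed $z$ is thus block triangular with spectral radius below $1$, and App. A applies with $\xi=z$.

The function $R(z)$ is the right side of (D1) minus the left side. Non-partial children produce a partial parent with probability $O(\varepsilon+\eta)$. So $y=O(\varepsilon+\eta)$ and, since $f_2^L=o(\varepsilon)$, we have $Q=o(\varepsilon+\eta)$.

We also need to compare $\varepsilon,\eta$ with $\varepsilon_*,\eta_*$. Suppose that $t=O(\varepsilon+\eta)$. Then $\mu-\mu_*=O(\sigma(\varepsilon+\eta))$, and the Gaussian tail formula gives two facts:

- $\eta\sim\eta_*$ if $\kappa\le2$. If $\kappa>2$, both $\eta/\varepsilon$ and $\eta_*/\varepsilon_*$ tend to $0$.
- $\varepsilon\sim\varepsilon_*$ if $\eta\le\sigma^2$. If $\eta>\sigma^2$, both ratios tend to $\infty$.

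In all cases $\eta/\varepsilon\to\rho$.

### 3. A jump for $\rho=\infty$

Suppose that there is no jump. For fixed $z\in(0,1/2]$, choose a field $H_z$ at which this value is taken. By Lemma 3, $t\to0$ and $b\to0$. Then (D3) gives $b\le C(\varepsilon+\eta z)+o(\eta)$, with $C$ independent of $z$. By (D1), $t=O(\varepsilon+\eta)$. Hence $\eta\sim\eta_*$, $\varepsilon=o(\eta_*)$, and

$$t(H_z)\le[4Cz+o(1)]\,\eta_* .$$

Now take $z=1/2$. Consider one full child and one with $K(\{\ell\})=\{\ell\}$. The latter event has probability at least $z^2f_1^L$. These children give $U=\{\ell\}$ with probability $F_1f_1^{L-1-k}\eta$. So $a_{\{\ell\}}$ is at least a constant times $\eta_*$, and by (D1) so is $t(H_{1/2})$.

For small $z$ we obtain $t(H_z)<t(H_{1/2})$, although $H_z>H_{1/2}$. This is a contradiction.

### 4. No jump for $\rho=0$

At a jump, Lemmas 1 and 3 give $t\to0$, a multiple zero $z^-=z(H)$ of $R$, and a further zero $z^+=z(H+)<z^-$. If $|t|\gg\varepsilon+\eta$, then $R/|t|\to\pm z(1-z)$, which has no multiple zero. So $t=O(\varepsilon+\eta)$ and $\eta=o(\varepsilon)$. With $\tau=\lim t/\varepsilon$ and $\alpha_S=\lim a_S/\varepsilon$,

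$$R/\varepsilon\to-z\,v(z),\qquad v=\tau(1-z)+Lz-W(z),$$

$$W=2\sum_S\alpha_S(z)\left(f_1^{|S|}-\tfrac12\right).$$

We claim that $W$ is a power series with non-negative coefficients, divisible by $z^2$.

The limit of $y/\varepsilon$ is $\sum_nB^ny_0$, where $y_0$ is the partial mass produced by two empty children and exactly one negative threshold. Thus $\alpha_S$ is a sum over paths from the top column to a column containing this threshold. Each term is the weight of the event $U=S$, with all side branches carrying the measure $P_e=z\nu$. On this event every column of the path is non-empty.

Approximate $P_e$ by finitely many iterations of

$$P_e\mapsto\Psi_0(P_e,P_e)+z(1-z)\delta_{K_*},$$

starting from $z\delta_{\rm id}$. Use this formula to expand a branch whenever the column above it becomes non-empty. If $K_*$ is drawn, that column becomes full, and so does every column up to the top. Such terms do not contribute to $U=S$. Every unexpanded branch contributes its total mass $z$.

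Each approximation is therefore a polynomial in $z$ with non-negative coefficients. The two branches below the negative threshold make it divisible by $z^2$. A finite pointwise limit of such polynomials on $[0,1]$ is a power series of the same kind on $[0,1)$, and $W$ is smooth on $[0,1]$. This proves the claim.

Let $z^\pm\to\zeta^\pm$. The function $zv$ has a multiple zero at $\zeta^-$ and a zero at $\zeta^+\le\zeta^-$. If these coincide, Rolle's theorem shows that the order is at least three.

- If $\zeta^-=0$, we need $v(0)=v'(0)=0$. But $v(0)=\tau$ and $v'(0)=L-\tau$.
- If $\zeta^->0$ and $W\equiv0$, then $v$ is linear with a double zero, so $v\equiv0$. But $v(1)=L$.
- If $\zeta^->0$ and $W\not\equiv0$, then $v''<0$ on $(0,1]$. The zero at $\zeta^-$ is exactly double, and $v<0$ on $[0,\zeta^-)$. Hence $\zeta^+=0$ and $\tau<0$. But (D2) at $z^+$ gives $\tau\ge0$.

Each case is contradictory, so there is no jump.

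### 5. The bilayer with $0<\rho<\infty$

Here $\kappa=1+2x_2\sigma+O(\sigma^2)$. As above, $t=O(\varepsilon)$ at a jump and at any fixed $z\in(0,1)$. Both $F_1$ and $f(\kappa)$ then tend to $p=1-2^{-1/2}$.

On the arc, let $w$ be the mass of the empty responses with $K(\{1\})=\{1\}$. Such a response needs two empty children. Either spin 1 stays down, or it flips while spin 2 stays down. Hence $w=(1-p)z^2+p^2w^2$, and so

$$w=\frac{1-\chi}{2p^2},\qquad\chi=\sqrt{1-\beta z^2},\qquad\beta=4p^2(1-p).$$

To first order, $U=\{1\}$ arises from a negative threshold, from a child with $U=\{1\}$, or from a full child. These three cases give

$$\alpha_{\{1\}}=pw^2+2p^2w\,\alpha_{\{1\}}+2\rho\,pw(1-z).$$

Substitution in (D1) yields

$$R/\varepsilon\to-z(1-z)\left[\tau+\varphi(z)-\rho\,\psi(z)\right],\tag{D6}$$

where

$$\varphi=\frac{2z-\beta w^2/\chi}{1-z},\qquad\psi=\frac{2\beta w}{\chi},\qquad\rho_*=\min_{0<z<1}\frac{\varphi'(z)}{\psi'(z)}.\tag{D7}$$

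The numerator of $\varphi$ is concave and positive at $z=1$, so $\varphi'>0$. Also $\psi'>0$ on $(0,1]$, $\psi'(0)=0$ and $\varphi'(0)=2$. The minimum is attained near $z=0.36$.

If $\rho<\rho_*$, the limit (D6) has no zero at $1$, no multiple zero in $(0,1)$, and no triple zero at $0$. So there is no jump.

If $\rho>\rho_*$, a continuous branch would have $t/\varepsilon_*\to\rho\psi(z)-\varphi(z)$, which increases strictly with $z$ on some interval. This is impossible, since $t$ increases and $z$ decreases with $H$. Proposition 3 is proved. ∎

## Appendix E: Disorder bounded away from zero

A column's response depends on its children only if one of its thresholds lies in $\bigcup_{j=0}^k[j\kappa,j\kappa+3]$. On zero-sum vectors, therefore,

$$\|\Psi'\|\le\frac{6L(k+1)}{\sigma\sqrt{2\pi}} .$$

This is below $1$ for $\sigma\ge3L(k+1)$, and Lemma 1 gives the first statement of Theorem 2.

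It remains to exclude sequences of jumps with $\sigma$ in a compact subset of $(0,\infty)$ and $\kappa\to0$ or $\kappa\to\infty$.

If $\kappa\to0$, the sandwich bound gives a limit $P_u$ with $\lambda<1$, where $\lambda=0$ if $|\mu|\to\infty$. This is not singular by Lemma 2.

If $\kappa\to\infty$ and $|\mu|\to\infty$, then $\Psi_0$ is constant on probability vectors, so no fixed point is singular.

If $\kappa\to\infty$ and $\mu$ converges, then under $\Psi_0$ one flip fills its column. The new response is never partial, and it depends on the children only through their sets $U$. An eigenvalue $1$ would therefore require a multiple root in $[0,1]$ of

$$f_0^Lz^2+2f_1^Lz(1-z)+f_2^L(1-z)^2-z .$$

This polynomial has degree at most two, is positive at $0$ and is negative at $1$. It has no such root. ∎
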